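\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\aug}[1]{\langle #1\rangle}

\title{Commonness of two linear equations in six or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

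\begin{abstract}
A linear system is common over $\FF_p$ if the random 2-coloring of $\FF_p^n$ asymptotically minimizes its number of monochromatic solutions. Dong--Li--Zhao and Altman--Liebenau proved that $2\times k$ systems of girth $k-1$ are uncommon when $k$ is even. The common $2\times 5$ systems were determined by Dong--Li--Zhao and Vajpeyi.

We extend both results, for integer systems and large primes. (1) For every odd $k\ge5$, a $2\times k$ system of girth $k-1$ is uncommon unless it is spanned by two equations whose coefficients cancel in pairs. In particular, the parity hypothesis can be dropped for all systems that are not translation invariant. (2) For every even $k\ge 8$, we determine the common $2\times k$ systems with at most two vanishing minors; girth $k-1$ is the case of no vanishing minor. (3) We determine all $2\times 6$ systems that are common over all large primes.
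\end{abstract}

\maketitle

\section{Introduction}

A graph $H$ is called common if no 2-coloring of the edges of a large clique has asymptotically fewer monochromatic copies of $H$ than the random coloring. The triangle has this property \cite{Goo59}, while $K_4$ does not \cite{Tho89}. Saad and Wolf \cite{SW17} proposed the same question for systems of linear equations over $\FF_p^n$. This paper concerns systems of two equations. We begin with the definitions.

\begin{definition}
A \emph{$2\times k$ linear system} is a matrix $L\in\ZZ^{2\times k}$ of rank two with no zero column. Two systems are \emph{isomorphic} if they have the same rational row span after a permutation of the columns. For $f\colon\FF_p^n\to\RR$, let
\[
t_L(f)=\EE_{\mathbf x\in(\FF_p^n)^k:\,L\mathbf x=0}\,f(x_1)\cdots f(x_k).
\]
We call $L$ \emph{common} over $\FF_p$ if $t_L(f)+t_L(1-f)\ge 2^{1-k}$ for all $n$ and all $f\colon\FF_p^n\to[0,1]$, and \emph{uncommon} otherwise.
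\end{definition}

\begin{definition}
An \emph{equation of $L$} is a nonzero vector in its rational row span, taken up to scaling. We identify it with its multiset of nonzero coefficients, whose size is its \emph{length}. It is \emph{short} if its length is less than $k$. The \emph{girth} $s(L)$ is the least length of an equation of $L$.

An equation is \emph{symmetric} if its coefficients split into pairs $\{a,-a\}$. It is an \emph{additive tuple} if, moreover, they all have the same absolute value. The system is \emph{irredundant} if it has no symmetric equation of length two. It is \emph{translation invariant} if each row sums to zero.
\end{definition}

For irredundant systems, this definition of commonness agrees with the one by colorings \cite{FPZ21}. Fox, Pham and Zhao \cite{FPZ21} showed that a single equation is common exactly when it is symmetric or has odd length. Kam\v{c}ev, Liebenau and Morrison \cite{KLMa} showed that irredundant $2\times4$ systems are uncommon. They conjectured the same for $2\times k$ systems of girth $k-1$ with $k\ge6$ even. Dong, Li and Zhao \cite[Theorem 1.8]{DLZ} and Altman and Liebenau \cite{AL24} independently proved this for large $p$. Dong, Li and Zhao \cite[Theorem 1.10]{DLZ} also classified the common $2\times5$ systems apart from two cases, which Vajpeyi \cite{Vaj} recently showed to be common. They asked what happens for odd $k\geq7$ \cite[Question 1.12]{DLZ}.

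Our first result applies to all odd $k$ at once. A $2\times k$ system of girth $k-1$ has exactly $k$ short equations. It was known to be uncommon when none of them is symmetric \cite[Theorem 1.3]{KLMa}.

\begin{theorem}\label{thm:odd}
Let $k\ge5$ be odd, and let $L$ be a $2\times k$ system with $s(L)=k-1$. If at most one short equation of $L$ is symmetric, then $L$ is uncommon over $\FF_p$ for all sufficiently large $p$.
\end{theorem}

One cannot replace ``one'' by ``two'', since each of the two systems in \cite{Vaj} has exactly two symmetric short equations. For $k=5$, the theorem replaces a long and partly computer-assisted case analysis in \cite{DLZ}. Two distinct equations span the row space, and a symmetric equation has coefficient sum zero. Together with the known theorem for even $k$, we therefore obtain a statement with no parity condition.

\begin{corollary}
For every $k\ge4$, a $2\times k$ system of girth $k-1$ that is not translation invariant is uncommon over $\FF_p$ for all sufficiently large $p$.
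\end{corollary}

For even $k$, we relax the girth hypothesis instead. It says that no two columns are parallel, which suggests the following terminology.

\begin{definition}
A \emph{class} of $L$ is a maximal set of pairwise parallel columns. A column is \emph{solitary} if it forms a class by itself. A prime is \emph{good} if it is odd and divides no nonzero $2\times2$ minor of $L$.
\end{definition}

For each class $C$ there is a unique equation $E_C$ that omits the variables of $C$. It has length $k-|C|$, and all short equations arise this way. Thus the largest class has size $k-s(L)$.

\begin{theorem}\label{thm:even}
Let $k\ge4$ be even, and let $L$ be a $2\times k$ system with more than $k-s(L)$ solitary columns.
\begin{enumerate}
\item If no short equation of $L$ is an additive tuple, then $L$ is uncommon over $\FF_p$ for all sufficiently large $p$.
\item If some short equation is an additive tuple, and all short equations of even length are symmetric, then $L$ is common over $\FF_p$ for every good $p$.
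\end{enumerate}
\end{theorem}

Part (1) contains the theorem of \cite{DLZ,AL24}, where all short equations have odd length. The bound on the number of solitary columns is sharp, by family (c) of Theorem~\ref{thm:six} below. When few minors vanish, we can close the gap between the two parts.

\begin{theorem}\label{thm:minors}
Let $k\ge8$ be even, and let $L$ be a $2\times k$ system with at most two vanishing $2\times2$ minors. Then $L$ is common over $\FF_p$ for all sufficiently large $p$ if and only if all its equations of length $k-2$ are symmetric and one of them is an additive tuple.
\end{theorem}

In six variables we need no hypothesis on the minors.

\begin{theorem}\label{thm:six}
Let $L$ be an irredundant $2\times6$ system.
\begin{enumerate}
\item $L$ is common over $\FF_p$ for every good $p$ if it is isomorphic to one of the following, where $a,b,c,d\in\ZZ\setminus\{0\}$:
\begin{enumerate}
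\item[(a)] $ax_1+bx_2+cx_3=0$, \ $ax_4+bx_5+cx_6=0$;
\item[(b)] $a(x_1-x_2)=b(x_3-x_4)=c(x_5-x_6)$;
\item[(c)] $ax_1+bx_2=ax_5+bx_6$, \ $cx_3+dx_4=cx_5+dx_6$;
\item[(d)] $a(x_1-x_2)=b(x_3-x_4)$, \ $cx_1=ax_5+bx_6$;
\item[(e)] a system having the equation $x_1+x_2=x_3+x_4$, all of whose equations of length two or four are symmetric.
\end{enumerate}
\item Otherwise, $L$ is uncommon over $\FF_p$ for a set of primes of positive lower density. This set contains all sufficiently large primes, except possibly when $L$ has exactly two equations of length four and exactly one of them is symmetric.
\end{enumerate}
\end{theorem}

So (a)--(e) are precisely the irredundant $2\times6$ systems that are common over all large primes. In five variables, every system is either common for all large $p$ or uncommon for all large $p$. This dichotomy fails in general.

\begin{proposition}\label{prop:primes}
Let $p$ be an odd prime. The $2\times64$ system
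\[
x_1+\dots+x_{16}=x_{17}+\dots+x_{32},\qquad y_1+\dots+y_{16}=y_{17}+\dots+y_{31}+2y_{32}
\]
is common over $\FF_p$ if and only if $2$ has odd order modulo $p$. In particular, it is common for $p\equiv7$ and uncommon for $p\equiv3\pmod 8$.
\end{proposition}

We do not know whether the dichotomy holds in the exceptional case of Theorem~\ref{thm:six}(2). We have also not been able to answer the following question, which Theorem~\ref{thm:odd} reduces to systems spanned by two symmetric equations.

\begin{question}
For odd $k\ge7$, is every $2\times k$ system of girth $k-1$ uncommon for all large $p$?
\end{question}

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} sets up the Fourier expansion and recalls the Fourier templates of \cite{DLZ}. In Section~\ref{sec:odd} we prove Theorem~\ref{thm:odd} by a variational argument over a ring of Laurent polynomials. Section~\ref{sec:even} proves Theorems~\ref{thm:even} and~\ref{thm:minors} and Proposition~\ref{prop:primes}. Section~\ref{sec:six} proves Theorem~\ref{thm:six}.

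\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier analytic approach}

Write $e(x)=e^{2\pi ix}$, and let $v_1,\dots,v_k$ be the columns of $L$. If two independent columns are taken as a basis, the coordinates of all columns are ratios of minors. So the classes and short equations, and the normal forms obtained in this way, are preserved modulo a good prime.

Let $V$ be a vector space over $K$, where $K=\QQ$ or $K=\FF_p$ with $p$ good. Let $g\colon V\to\CC$ have finite support, with $g(0)=0$ and $g(-r)=\overline{g(r)}$. For an equation $E$, define the real numbers
\[
\sigma_E(g)=\sum_{r\in V}\prod_{a\in E}g(ar),\qquad
\sigma_L(g)=\sum_{R\colon K^2\to V\text{ linear}}\ \prod_{j=1}^kg(Rv_j).
\]
If $E$ is symmetric, then $\sigma_E(g)\ge0$.

Given $f\colon\FF_p^n\to[0,1]$, write $F=2f-1=\delta+h$ with $\delta$ constant and $\EE h=0$. Let $g=\widehat h$, where $\widehat h(r)=\EE_xh(x)e(-r\cdot x/p)$. Parseval's identity gives
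\begin{equation}\label{eq:parseval}
\sum_r|g(r)|^2\le1-\delta^2,\qquad M:=\max_r|g(r)|\le2^{-1/2},
\end{equation}
where the second bound uses $r\ne-r$ for $r\neq0$. Put
\[
\ev_c=\frac{(1+\delta)^c+(1-\delta)^c}{2},\qquad \od_c=\frac{(1+\delta)^c-(1-\delta)^c}{2},
\]
and let $\Psi=2^{k-1}\bigl(t_L(f)+t_L(1-f)\bigr)-1$. Commonness means that $\Psi\ge0$ for all $f$.

By Fourier inversion, $t_L(f)=\sum_R\prod_j\widehat f(Rv_j)$. A map $R$ kills all columns, exactly one class, or no column. Hence
\[
2^kt_L(f)=(1+\delta)^k+\sum_C(1+\delta)^{|C|}\sigma_{E_C}(g)+\sigma_L(g).
\]
Passing to $1-f$ negates $\delta$ and $g$. For even $k$ we obtain
\begin{equation}\label{eq:expansion}
\Psi=\ev_k-1+\sum_{|C|\text{ even}}\ev_{|C|}\,\sigma_{E_C}(g)+\sum_{|C|\text{ odd}}\od_{|C|}\,\sigma_{E_C}(g)+\sigma_L(g).
\end{equation}
For any $k$, when $\delta=0$ the quantity $\Psi$ equals
\[
\Psi_0(g):=\sum_{E\text{ short, of even length}}\sigma_E(g)+\mathbf 1_{k\text{ even}}\,\sigma_L(g).
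\]

\subsection{Fourier templates}

Following \cite[Section 3]{DLZ}, we call a function $g$ as above on $V=\QQ^d$ a \emph{template}. The next lemma is a form of their transfer principle.

\begin{lemma}\label{lem:transfer}
If some template satisfies $\sum_r|g(r)|\le1$ and $\Psi_0(g)<0$, then $L$ is uncommon over $\FF_p$ for all large $p$.
\end{lemma}

\begin{proof}
After a dilation, $g$ is supported on $\ZZ^d$. Each $\sigma_E(g)$, and also $\sigma_L(g)$, is a sum over the tuples from the support that satisfy a fixed finite list of integer linear relations. For large $p$, the same tuples satisfy these relations modulo $p$. So $g$ descends to $\FF_p^d$ with the same value of $\Psi_0$. It is the Fourier transform of a real $h$ with $\EE h=0$ and $|h|\le1$. Take $f=(1+h)/2$.
\end{proof}

We will repeatedly use that each Fourier coefficient of a nonnegative function is at most its mean in absolute value.

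\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

\subsection{Introduction}

As in \cite[Section 5]{DLZ}, we use templates of modulus one on a large multiplicative grid. After normalization, a symmetric equation contributes $1$. So we must find phases for which the remaining equations contribute less than $-1$ in total. We first find random phases giving exactly $-1$, and then show by a parity argument that they can be improved locally.

Let $G\le\QQ_{>0}^\times$ be generated by finitely many primes. Its group ring $\Lambda=\ZZ[G]$ is a ring of Laurent polynomials. It is thus a unique factorization domain, with units $\pm[r]$ for $r\in G$. For $\gamma\in\Lambda$, let $\gamma(r)$ be the coefficient of $[r]$, and let $\aug\gamma$ be the sum of all coefficients. To a multiset $E\subseteq\pm G$ we attach
\[
Q_E=\sum_{a\in E}\operatorname{sgn}(a)\,[\,|a|\,]\in\Lambda .
\]
Then $Q_E=0$ if and only if $E$ is symmetric.

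\begin{definition}
The group $G$ acts by translation on the compact group $\Omega=\operatorname{Hom}(\Lambda,\RR/\ZZ)\cong(\RR/\ZZ)^G$. Given nonzero $Q_1,\dots,Q_n\in\Lambda$, the \emph{energy} of a $G$-invariant probability measure $\mu$ on $\Omega$ is
\[
\sum_{i=1}^n\int\cos\bigl(2\pi\phi(Q_i)\bigr)\,d\mu(\phi).
\]
Let $\mathcal E(Q_1,\dots,Q_n)$ be the infimum of the energy. It is unchanged if any $Q_i$ is multiplied by a unit.
\end{definition}

\begin{proposition}\label{prop:energy}
For $n\geq1$ we have $\mathcal E(Q_1,\dots,Q_n)\le-1$. If $n$ is even, the inequality is strict.
\end{proposition}

For trivial $G$ and $n=2,4$, this recovers the two cosine inequalities used in \cite[Section 5]{DLZ}. For general $G$, the parity condition cannot be replaced by $n\geq 2$.

\begin{example}
Take $Q_1=2[1]$, $Q_2=[1]+[2]$ and $Q_3=[1]-[2]$, and put $c_r=\cos(2\pi\phi([r]))$. One plus the energy of $\mu$ is $\int(2c_1^2+2c_1c_2)\,d\mu=\int(c_1+c_2)^2\,d\mu\ge0$.
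\end{example}

\subsection{Proof of Proposition~\ref{prop:energy}}

\begin{lemma}\label{lem:divide}
Let $D\in\Lambda$ be nonzero. Delete the $Q_i$ that are not divisible by $D$, and divide the others by $D$. This operation does not decrease $\mathcal E$.
\end{lemma}

\begin{proof}
Sample $\phi'$ from an invariant measure. The $\phi\in\Omega$ with $\phi(D\gamma)=\phi'(\gamma)$ for all $\gamma$ form a coset of the annihilator of $D\Lambda$. This coset is nonempty because $\RR/\ZZ$ is divisible. Choose $\phi$ uniformly from it; the law of $\phi$ is invariant. If $D\mid Q_i$, then $\phi(Q_i)=\phi'(Q_i/D)$. Otherwise $Q_i$ defines a nontrivial character of the annihilator, so $e(\phi(Q_i))$ has mean zero. Thus every energy of the new list is an energy of the old one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Choose $Q$ in the list so that the ideal $Q\Lambda$ is minimal among the $Q_i\Lambda$. Dividing by $Q$ leaves a list of $n'\ge1$ units. For this list, the point mass at the $\phi$ with $\phi([r])=1/2$ for all $r$ has energy $-n'$. By Lemma~\ref{lem:divide}, $\mathcal E\le-n'\le-1$.

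Now suppose that $n$ is even and $\mathcal E\ge-1$. Then $n'=1$, so $Q$ divides no other member of the list.

\smallskip\noindent\emph{Step 1: a family of odd size.}
Call two of the other $n-1$ members equivalent if one is congruent modulo $Q$ to a unit multiple of the other. Some equivalence class $\gamma_1,\dots,\gamma_m$ has odd size. After multiplying by units, we may assume that $\gamma_i\equiv\gamma_1\pmod Q$ for all $i$.

Apply Lemma~\ref{lem:divide} with $D=\gcd(Q,\gamma_1)$, which divides every $\gamma_i$. In the new list we still have $\mathcal E\ge-1$, the element $Q/D$ divides no other member, and the $\gamma_i/D$ form a full equivalence class. So we may assume that $\gcd(Q,\gamma_1)=1$. Note that $Q$ is not a unit, as $Q\nmid\gamma_1$.

\smallskip\noindent\emph{Step 2: a minimizer.}
Let $X$ be the set of $\phi\in\Omega$ with $\phi(\lambda Q)=\aug\lambda/2$ for all $\lambda\in\Lambda$. It is a $G$-invariant coset of the annihilator of $Q\Lambda$. Its uniform measure $\mu$ satisfies
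\begin{equation}\label{eq:mu}
\int e(\phi(\gamma))\,d\mu=\begin{cases}(-1)^{\aug\lambda}&\text{if }\gamma=\lambda Q,\\0&\text{if }Q\nmid\gamma.\end{cases}
\end{equation}
Hence $\mu$ has energy $-1$ and is a minimizer.

Let $\Gamma$ be the multiset of all products $uQ_i$, where $u$ is a unit and $Q_i$ runs over the list. For $r\in G$ and $\theta\in\RR$, consider the finite sum
\[
\Delta_{r}(\phi)=\sum_{\gamma\in\Gamma}e(\phi(\gamma))\bigl(e(\theta\gamma(r))-1\bigr).
\]
It is twice the change in $\sum_i\sum_{t\in G}\cos(2\pi\phi([t]Q_i))$ caused by adding $\theta$ to $\phi([r])$.

We claim that $\Delta_r\ge0$ on $X$. Otherwise $I=\int\min(\Delta_r,0)\,d\mu$, which does not depend on $r$, is negative by continuity. Choose $G'\le G$ of finite index such that no $Q_i$ has two points of its support in one coset of $G'$. Sample $\phi$ from $\mu$, and independently a uniform coset of $G'$. Simultaneously add $\theta$ to $\phi([r])$ at every $r$ in this coset with $\Delta_r(\phi)<0$. The resulting law is invariant. Each $[t]Q_i$ involves at most one modified point, so the energy is $-1+I/(2[G:G'])<-1$. This contradiction proves the claim.

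For $\gamma=\gamma_1+\lambda Q$, put $\varepsilon(\gamma)=(-1)^{\aug\lambda}$. The claim gives $|\int\Delta_r\,e(-\phi(\gamma_1))\,d\mu|\le\int\Delta_r\,d\mu$. By \eqref{eq:mu}, this reads
\begin{equation}\label{eq:local}
\Bigl|\sum_{\gamma\in\Gamma,\ \gamma\equiv\gamma_1\ (\mathrm{mod}\ Q)}\varepsilon(\gamma)\bigl(e(\theta\gamma(r))-1\bigr)\Bigr|\le2\sum_{t\in G}\bigl(1-\cos(2\pi\theta Q(t))\bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: the contradiction.}
Let $S$ be the group of units congruent to $1$ modulo $Q$. Since $\gcd(Q,\gamma_1)=1$, the sum on the left of \eqref{eq:local} runs over the $u\gamma_i$ with $u\in S$. Put $\kappa(u)=\varepsilon(u\gamma_1)$. From $u(\gamma_1+\lambda Q)=u\gamma_1+u\lambda Q$ we get $\varepsilon(u\gamma)=\kappa(u)\varepsilon(\gamma)$. In particular, $\kappa\colon S\to\{\pm1\}$ is a homomorphism. Let
\[
Z=\sum_{i=1}^m\varepsilon(\gamma_i)\gamma_i,\qquad m'=\sum_{i=1}^m\varepsilon(\gamma_i).
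\]
Then $m'$ is odd and $Z\equiv m'\gamma_1\pmod Q$. The right side of \eqref{eq:local} is $O(\theta^2)$ as $\theta\to0$. Hence, coefficient by coefficient,
\begin{equation}\label{eq:gradient}
\sum_{u\in S}\kappa(u)\,uZ=0.
\end{equation}

If $\kappa$ is nontrivial, then $\aug Z$ is odd. Indeed, let $\kappa(u)=-1$ and $u-1=\lambda Q$. Then $\aug\lambda\aug{\gamma_1}$ is odd, while $\aug\lambda\aug Q=\aug u-1$ is even. So $\aug Q$ is even, and $\aug Z\equiv m'\aug{\gamma_1}\equiv1\pmod2$.

\textbf{Case 1.} $Q$ is a unit times an integer $q\ge2$. Then $S\subseteq\{\pm1\}$. If $\kappa$ is nontrivial, \eqref{eq:gradient} gives $2Z=0$, although $\aug Z$ is odd. If $\kappa$ is trivial, take $\theta=1/q$ and choose $r$ with $q\nmid\gamma_1(r)$. The right side of \eqref{eq:local} is zero, while the left side is $|S|\,|m'|\,|e(\gamma_1(r)/q)-1|>0$.

\textbf{Case 2.} $Q$ has at least two terms. Then $Q$ divides no nonzero integer. In particular $-1\notin S$, so $S$ embeds in $G\cong\ZZ^d$. If $\pm[t]\in S$ with $t\ne1$, then $Q$ divides a binomial, so its Newton polytope is a segment parallel to $t$. Therefore $S$ is generated by one element $T$, which is either $1$ or of infinite order. In both situations, \eqref{eq:gradient} says that $Z$ is a multiple of $1-\kappa(T)T$.

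If $\kappa(T)=-1$, this makes $\aug Z$ even, a contradiction. If $\kappa(T)=1$, then $Q\mid Z$. Hence $Q\mid m'\gamma_1$ and so $Q\mid m'$, again a contradiction.
\end{proof}

\subsection{From phases to templates}

\begin{corollary}\label{cor:lowest}
Let $E_1,\dots,E_n$, with $n\geq1$, be the short equations of $L$ of least even length. Suppose that none of them is symmetric, or that $n\ge3$ is odd and exactly one is symmetric. Then $L$ is uncommon over $\FF_p$ for all large $p$.
\end{corollary}

\begin{proof}
Let $p_1,\dots,p_d$ generate a group $G$ with all $E_i\subseteq\pm G$. A symmetric equation has $Q_{E_i}=0$. So Proposition~\ref{prop:energy}, applied to the others, gives an invariant $\mu$ with
\[
\sum_{i=1}^n\int\cos(2\pi\phi(Q_{E_i}))\,d\mu<0 .
\]
Let $B_N=\{\prod_jp_j^{b_j}:0\le b_j<N\}$. Sample $\phi$ from $\mu$. Put $g(\pm r)=e(\pm\phi([r]))$ for $r\in B_N$, and $g=0$ elsewhere on $\QQ$. Then $\sigma_{E_i}(g)=2\sum_r\cos(2\pi\phi([r]Q_{E_i}))$, summed over the $(1-o(1))|B_N|$ elements $r\in G$ with $|a|r\in B_N$ for all $a\in E_i$.

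By invariance, $\sum_i\sigma_{E_i}(g)$ has negative expectation for large $N$. Fix $g$ for which it is negative. This sum is the part of $\Psi_0$ of lowest degree, so $\Psi_0(cg)<0$ for small $c>0$. Apply Lemma~\ref{lem:transfer}.
\end{proof}

Theorem~\ref{thm:odd} is the case of girth $k-1$, where $n=k$.

\section{Proofs of Theorems~\ref{thm:even} and~\ref{thm:minors}}\label{sec:even}

\subsection{Introduction}

From now on $k$ is even. The term $\sigma_L$ is then present in \eqref{eq:expansion}, and the issue is whether the symmetric short equations control it. We show that an additive tuple does, with exactly the constant needed. Other symmetric equations fail to detect functions whose spectrum meets each line in a single pair $\pm r$. Finally, we show that one non-symmetric equation of length $k-2$ can cancel the contribution of a symmetric one.

\subsection{Systems with an additive tuple}

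\begin{proposition}\label{prop:suff}
Suppose that $L$ has an additive tuple of length $\ell<k$, that all short equations of even length are symmetric, and that each class of odd size has at most $\ell/2$ columns. Then $L$ is common over $\FF_p$ for every good $p$.
\end{proposition}

\begin{proof}
Let $E_{C_0}$ be the additive tuple. We may take $v_j=(0,a_j)$ for $j\in C_0$, and $v_j=\varepsilon_j(1,t_j)$ with $\varepsilon_j=\pm1$ for the other $\ell$ columns. Exchanging $f$ and $1-f$, we may assume that $\delta\ge0$. Put $\sigma=\sigma_{E_{C_0}}(g)=\sum_r|g(r)|^\ell$.

For $j\notin C_0$ in a class of size $c$, let $g_j$ agree with $g$ away from $0$. Set $g_j(0)=\od_c^{1/c}$ if $c$ is odd, and $g_j(0)=0$ if $c$ is even. For odd $c$ we have $q=\ell/c\ge2$, so
\[
\ev_k\ge\ev_\ell=\frac{(\ev_c+\od_c)^q+(\ev_c-\od_c)^q}2\ge(\ev_c^2+\od_c^2)^{q/2}\ge1+\od_c^q .
\]
Thus $\sum_r|g_j(r)|^\ell\le\sigma+\ev_k-1$ for every $j\notin C_0$. By the choice of $g_j(0)$,
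\[
\sum_{|C|\text{ odd}}\od_{|C|}\,\sigma_{E_C}(g)+\sigma_L(g)=\sum_{s\ne0}\ \prod_{j\in C_0}g(a_js)\sum_r\prod_{j\notin C_0}g_j\bigl(\varepsilon_j(r+t_js)\bigr).
\]
By H\"older's inequality, the inner sum has absolute value at most $\sigma+\ev_k-1$. Also $\sum_s\prod_{j\in C_0}|g(a_js)|\le1$ by \eqref{eq:parseval}, because $|C_0|\ge2$. Dropping the other symmetric equations from \eqref{eq:expansion} gives $\Psi\ge(\ev_{|C_0|}-1)\sigma\ge0$.
\end{proof}

\subsection{Systems without an additive tuple}

We place weights and random phases on the columns themselves. Random phases were introduced to this problem in \cite{FPZ21}, and the unweighted version of this construction appears in \cite[Section 3]{AL24}.

\begin{lemma}\label{lem:weights}
Suppose that $L$ has a class of odd size and is common for infinitely many $p$. Then there is a constant $K$ such that every template $x\colon\QQ^2\to[0,1]$ supported on $\{\pm v_1,\dots,\pm v_k\}$ satisfies
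\[
\prod_{j=1}^kx(v_j)\le K\sum_{E}\sigma_E(x),
\]
where $E$ ranges over the symmetric equations of $L$, short or not.
\end{lemma}

\begin{proof}
Let $g(v)=x(v)z_v/(2k)$, where the $z_v$ are unit complex variables subject only to $z_{-v}=\overline{z_v}$. Then $\Psi_0(g)$ is a trigonometric polynomial in $z$ with nonnegative coefficients. It is nonnegative by Lemma~\ref{lem:transfer}.

A product of values of $g$ is constant in $z$ exactly when its arguments split into pairs $\{v,-v\}$. This never happens for a term of $\sigma_L$ with $R$ invertible, because a class of odd size is mapped to a line of its own. The terms with $R$ of rank one add up to $\sum_E\sigma_E(g)$ over the equations of length $k$. So the constant term of $\Psi_0(g)$ is at most $\sum_{E\text{ symmetric}}\sigma_E(x)$. The monomial given by the identity map $R$ has coefficient at least $(2k)^{-k}\prod_jx(v_j)$, and this is at most the constant term.
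\end{proof}

Call a class \emph{flat} if its columns are equal up to sign.

\begin{proposition}\label{prop:nec}
Suppose that $L$ has at least three classes, one of them of odd size, and that no short equation is an additive tuple. Let $\nu$ be the number of columns in classes that are not flat. If every symmetric equation of $L$ has length greater than $\nu$, then $L$ is uncommon over $\FF_p$ for all large $p$.
\end{proposition}

\begin{proof}
Suppose first that $L$ has no additive tuple of length $k$ either. Let $x(\pm v_j)=1$ on flat classes and $x(\pm v_j)=\eta$ on the others. Each symmetric equation $E$ has two coefficients of different absolute values. So only the lines of non-flat classes contribute to $\sigma_E(x)$, and $\sum_E\sigma_E(x)=O(\eta^{\nu+1})$. Since $\prod_jx(v_j)=\eta^\nu$, the inequality of Lemma~\ref{lem:weights} fails for small $\eta$.

Now suppose that $L$ has an additive tuple of length $k$. We may take $v_j=\varepsilon_j(1,t_j)$ with $\varepsilon_j=\pm1$ and $t_j\in\ZZ$. The set $T$ of values $t_j$ has at least three elements. We use spheres, as in Behrend's construction \cite{Beh46}. By pigeonhole, there is a set $J$ of at least $D^{14}/(7D^2)^3$ pairs $r,s\in\{1,\dots,D\}^7$ on which $r\cdot r$, $r\cdot s$ and $s\cdot s$ are constant. For $t\in T$, the set $Y_t=\{r+ts:(r,s)\in J\}$ lies on a sphere and has size $O(D^7)$. Define a template on $\QQ^9$ by
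\[
g(\pm(1,t,y))=c\,z_t^{\pm1}\qquad(t\in T,\ y\in Y_t),
\]
where $|z_t|=1$ and $c>0$ is so small that $\sum|g|\le1$. Again $\Psi_0(g)$ is a trigonometric polynomial in $z$ with nonnegative coefficients. We bound its constant term.

A short equation contributes only if all its coefficients have the same absolute value. As it is not an additive tuple, its terms are nonconstant.

Consider a nonzero term of $\sigma_L(g)$. The first coordinate of $R(1,t)$ is affine in $t$ and equals $\pm1$ on $T$, so it is constant. Replacing $R$ by $-R$ if necessary, we have $R(1,t)=(1,\pi(t),r+ts)$, where $\pi$ is affine and maps $T$ to $T$. If $\pi$ is injective, the term is nonconstant, because of the class of odd size. If $\pi$ is constant, the points $r+ts$ with $t\in T$ lie on one sphere, so $s=0$. Hence the constant term is at most $2c^k\sum_t|Y_t|=O(c^kD^7)$.

On the other hand, the maps with $\pi(t)=t$ and $(r,s)\in J$ all give the same monomial. Its coefficient is at least $c^kD^8/343$, which exceeds the constant term for large $D$. So $\Psi_0(g)<0$ for some $z$, and Lemma~\ref{lem:transfer} applies.
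\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $t>k-s(L)\ge1$ be the number of solitary columns. There are at least three classes, and $\nu\le k-t<s(L)$. So (1) follows from Proposition~\ref{prop:nec}.

In (2), the additive tuple omits a class of even size. Its length $\ell$ is therefore at least $t\ge2$. For every odd class $C$ with $|C|\geq3$, we also have $\ell\geq t+|C|>2|C|$. Apply Proposition~\ref{prop:suff}.
\end{proof}

\subsection{Cancelling a symmetric equation}

Here we need exact cancellation, so we work directly in $\FF_p$.

\begin{lemma}\label{lem:exact}
Let $A$ be a non-symmetric equation. For a set of primes $p$ of positive lower density, there is $g_0\colon\FF_p^\times\to\CC$ with $|g_0|=1$, $g_0(-r)=\overline{g_0(r)}$, and $\prod_{a\in A}g_0(ar)=-1$ for all $r$. For $A=\{1,-2\}$, such a function exists whenever $2$ has even order modulo $p$.
\end{lemma}

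\begin{proof}
Pairs $\{a,-a\}$ do not affect the product, so we delete them. Fix $a_0\in A$ and let $U=\{-a/a_0:a\in A\}$. Then $1\notin U$. Suppose that every $u\in U$ has even order modulo $p$.

Let $\chi$ be a character of $\FF_p^\times$ whose kernel consists of the elements of odd order. Its image $H$ is a group of roots of unity of $2$-power order, and $\chi(-1)=-1$. All rational linear relations in $H$ follow from $\zeta+(-\zeta)=0$. Since $\chi(a)\ne-\chi(a_0)$ for all $a\in A$, the sum $\sum_a\chi(a)$ is nonzero. So are its Galois conjugates $\sum_a\chi(a)^j$ for odd $j$.

These numbers are the eigenvalues of the operator $\phi\mapsto\sum_a\phi(\chi(a)\,\cdot\,)$ on odd functions on $H$, which is therefore invertible. Hence there is an odd $\phi\colon H\to\RR$ with $\sum_a\phi(\chi(a)\zeta)\in\{\pm1/2\}$ for all $\zeta\in H$. Take $g_0=e(\phi\circ\chi)$.

The count of such primes is a standard argument going back to Hasse \cite{Has66}. The number $-1$ always has even order, so let $u\in U\setminus\{-1\}$. If $p\equiv1\pmod{2^j}$ and $u$ has odd order, then $u$ is a $2^j$-th power modulo $p$. So $p$ splits completely in $\QQ(\zeta_{2^j},u^{1/2^j})$. The degree of this field over $\QQ(\zeta_{2^j})$ tends to infinity with $j$. By Chebotarev's theorem, for large $j$ at least half of the primes $p\equiv1\pmod{2^j}$ give even order to every $u\in U$.
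\end{proof}

\begin{proposition}\label{prop:cancel}
Let $k\ge6$. Suppose that $L$ has two classes of size two and that all other columns are solitary. If exactly one of the two equations of length $k-2$ is symmetric, then $L$ is uncommon for a set of primes of positive lower density.
\end{proposition}

\begin{proof}
We may take
\[
L=\begin{pmatrix}a_1&a_2&0&0&a_5&\cdots&a_k\\0&0&b_3&b_4&b_5&\cdots&b_k\end{pmatrix},
\]
where the first row $A$ is not symmetric and the second row $B$ is symmetric. Then $\Psi_0=\sigma_A+\sigma_B+\sigma_L$. Fix a large prime $p$ and a function $g_0$ from Lemma~\ref{lem:exact}. Implied constants below may depend on $p$ and $L$.

\smallskip\noindent\emph{Step 1: a function on the plane.}
Define $g_1\colon\FF_p^2\to\CC$ by $g_1(\mu,0)=g_1(0,\mu)=g_0(\mu)$ for $\mu\ne0$, by $g_1(\pm v_j)=z_j^{\pm1}$ with $|z_j|=1$ for $j\ge5$, and by $g_1=0$ elsewhere. Let $\mathcal M$ be the group of invertible diagonal and antidiagonal matrices, and put
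\[
S(z)=\sum_{R\in\mathcal M}\prod_{j=1}^kg_1(Rv_j).
\]
In a nonzero term, $R$ permutes $v_5,\dots,v_k$ up to signs. So $S$ is a real trigonometric polynomial with constant term zero.

The coefficient of $z_5\cdots z_k$ comes from the $R$ that permute $v_5,\dots,v_k$ exactly. Let $\mu,\mu'$ be the nonzero entries in the two columns of such an $R$. The coordinates of $Rv_j$ are $\mu a_j$ and $\mu'b_j$ in some order. Hence $\omega=\prod_{j\ge5}g_0(\mu a_j)g_0(\mu'b_j)$ does not depend on $R$. Since $\prod_{a\in A}g_0(\mu a)\prod_{b\in B}g_0(\mu'b)=-1$, each such $R$ contributes $-1/\omega$. Thus $S$ is not identically zero, and we fix $z$ with $S(z)<0$.

\smallskip\noindent\emph{Step 2: spreading the spectrum.}
Let $W=\{(1,0),(0,1),v_5,\dots,v_k\}$, and call its first two elements \emph{axes}. Any three of the symmetric matrices $ww^{\mathsf T}$ are linearly independent, and $|W|\ge4$. So $\sum_w\lambda_www^{\mathsf T}=0$ for some nonzero integers $\lambda_w$. These are nonzero modulo $p$, as $p$ is large.

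Let $N=p^m$ with $m\to\infty$, and put
\[
\tau=\frac1{2k},\qquad\alpha=N^{-1/2-\tau},\qquad\beta=N^{-1/2-3\tau}.
\]
For $y\in\FF_p^m$, let $c_w(y)=\cos(2\pi\lambda_w\,y\cdot y/p)$ and
\[
\rho_w(y)=\begin{cases}\alpha\,s_w(y)\sqrt{1+c_w(y)}&\text{if $w$ is an axis,}\\ \beta\,c_w(y)&\text{otherwise,}\end{cases}
\]
where the $s_w(y)$ are independent uniform signs. Define $g$ on $\FF_p^2\times\FF_p^m$ by $g(\mu w,\mu y)=g_1(\mu w)\rho_w(y)$ for $w\in W$ and $\mu\ne0$, and by $g=0$ elsewhere. Then $g=\widehat h$ for a real $h$ of mean zero.

Each value of $h$ is bounded by $O(1)$ sums of the form $|\sum_y\rho_w(y)e(y\cdot x/p)|$. If $w$ is not an axis, such a sum is at most $\beta\sqrt N$, by the evaluation of Gauss sums. For the axes, Hoeffding's inequality shows that all these sums are at most $\alpha N^{(1+\tau)/2}$ with probability $1-O(N^{-2})$. On this event, $|h|\le1$ for large $m$.

\smallskip\noindent\emph{Step 3: estimating $\Psi_0$.}
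Split $\sigma_A+\sigma_B$ over the lines through the origin. If $w$ is an axis, the line spanned by $(w,y)$ contributes $(p-1)\rho_w(y)^{k-2}(-1+1)=0$. Hence $\sigma_A+\sigma_B=O(N\beta^{k-2})$.

The terms of $\sigma_L$ are $\prod_jg(Rv_j,Yv_j)$, with $R\in\FF_p^{2\times2}$ and $Y\in\FF_p^{m\times2}$. For $R\in\mathcal M$, substitute $Y=Y'R$. These terms add up to
\[
S(z)\,\alpha^4\beta^{k-4}\sum_{Y'}\ \prod_{w\text{ an axis}}\bigl(1+c_w(Y'w)\bigr)\prod_{w\text{ not an axis}}c_w(Y'w).
\]
Expanding the cosines writes the last sum as a positive combination of the sums
\[
\sum_{Y'}e\Bigl(\sum_w\varepsilon_w\lambda_w\,(Y'w)\cdot(Y'w)/p\Bigr),\qquad\varepsilon_w\in\{0,\pm1\}.
\]
Each of these is the $m$-th power of a Gauss sum in two variables. It equals $N^2$ if $\sum_w\varepsilon_w\lambda_www^{\mathsf T}=0$ modulo $p$, as happens when all $\varepsilon_w=1$. Otherwise it has absolute value at most $N^{3/2}$. So $\mathcal M$ contributes at most $-cP$ for some constant $c>0$, where $P=N^2\alpha^4\beta^{k-4}$.

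Suppose that $R\notin\mathcal M$ and that the image of $R$ is not the line of an axis. In a nonzero term, at most three of the $Rv_j$ then lie on the lines of the axes. These terms contribute $O(N^2\alpha^3\beta^{k-3})$.

Finally, suppose that $Rv_j=\mu_jw$ for an axis $w$, with all $\mu_j\ne0$. For $j<k$, the vector $v_j/\mu_j-v_k/\mu_k$ spans $\ker R$, because $v_k$ is solitary. So the sign $s_w(Yv_k/\mu_k)$ occurs exactly once in the term, unless $Y$ is one of the $N$ maps vanishing on $\ker R$. The total of these terms therefore has expectation $O(N\alpha^k)$. It is always $O(N^2\alpha^k)$, so its expectation remains $O(N\alpha^k)$ after conditioning on the event of Step 2.

We can thus choose the signs so that $|h|\le1$ and
\begin{align*}
\Psi_0(g)&\le-cP+O\bigl(N\beta^{k-2}+N^2\alpha^3\beta^{k-3}+N\alpha^k\bigr)\\
&=P\bigl(-c+O(N^{-1/k}+N^{-4/k})\bigr).
\end{align*}
This is negative for large $m$.
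\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
There are at most two classes of size two, and all other columns are solitary. As $k-4>2$, Theorem~\ref{thm:even} applies. It settles every case except that of two equations of length $k-2$, one an additive tuple and the other not symmetric. This case is covered by Proposition~\ref{prop:cancel}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:primes}}

Put $c=32$, and let
\[
\sigma=\sum_r|g(r)|^c,\qquad\sigma'=\sum_r|g(r)|^{c-2}g(r)\overline{g(2r)}.
\]
Then $|\sigma'|\le\sigma$ by H\"older's inequality, and \eqref{eq:expansion} becomes $\Psi=\ev_{2c}-1+\ev_c(\sigma+\sigma')+\sigma\sigma'$. If $2$ has even order, take $\delta=0$ and let $g$ be a small multiple of the function in Lemma~\ref{lem:exact}. Then $\sigma'=-\sigma$, so $\Psi=-\sigma^2<0$.

Suppose that $2$ has odd order. It suffices to prove $\sigma+\sigma'\ge\sigma^2$ for $g\neq0$. Choose $r_0$ with $|g(r_0)|=M$, and put $a_j=(-1)^jg(2^jr_0)$. Let $J$ be least with $|a_J-a_0|\ge M/c$. It is at most the order of $2$, since at that index $a_j=-a_0$. For $j<J$ we have $|a_j|\ge M':=(1-1/c)M$. So $JM'^2\le1$ by \eqref{eq:parseval}. By the inequalities of H\"older and Cauchy--Schwarz,
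\[
\sigma+\sigma'\ge\frac12\sum_r|g(r)|^{c-2}|g(r)+g(2r)|^2\ge\frac{M'^{\,c-2}}{2J}\Bigl(\frac Mc\Bigr)^2\ge\frac{M'^{\,c}M^2}{2c^2}\ge\frac{M^{c+2}}{6c^2}.
\]
Finally, \eqref{eq:parseval} gives $\sigma^2\le M^{2c-4}\le2^{-13}M^{c+2}$, and $2^{13}>6c^2$. \qed

\section{Proof of Theorem~\ref{thm:six}}\label{sec:six}

The \emph{type} of $L$ is the list of its class sizes. We go through the types to prove part (2), and then verify that the five families are common.

\subsection{Proofs of uncommonness}

In this subsection, ``uncommon'' means uncommon for all large $p$.

\smallskip\noindent\textbf{A class of size at least four.}
If a class has size five, then some variable vanishes on all solutions. The function $f=\mathbf 1_{\{0\}}$ on $\FF_p$ gives $t_L(f)+t_L(1-f)=p^{-4}<2^{-5}$. If a class has size four, then $L$ has a unique equation of length two. It is not symmetric, by irredundancy, so Corollary~\ref{cor:lowest} applies.

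\smallskip\noindent\textbf{Type $(3,3)$.}
Here $L$ consists of two equations $E,E'$ in disjoint variables, and $\Psi_0=\sigma_E\sigma_{E'}$. Suppose that $L$ is not in family (a). Then $\sigma_E$ and $\sigma_{E'}$, as polynomials in the values of a template on $\QQ$, have no monomial in common. So there are two templates on which $(\sigma_E,\sigma_{E'})$ takes linearly independent values. Place real multiples of them on the two axes of $\QQ^2$. Their contributions add and scale by cubes, so we obtain every value in $\RR^2$. In particular $\Psi_0$ can be negative. After scaling, Lemma~\ref{lem:transfer} shows that $L$ is uncommon.

\smallskip\noindent\textbf{Type $(2,2,2)$.}
Write $L$ as $a_1x_1+a_2x_2=a_3x_3+a_4x_4=a_5x_5+a_6x_6$, and let $P_i=Q_{\{a_{2i-1},a_{2i}\}}$. The three short equations correspond to $P_1-P_2$, $P_2-P_3$ and $P_3-P_1$. If at most one is symmetric, Corollary~\ref{cor:lowest} applies. Otherwise $P_1=P_2=P_3$. If this element is zero, then $L$ is in (b). If not, the three pairs of coefficients agree, and $L$ is in (c) with $(c,d)=(a,b)$.

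\smallskip\noindent\textbf{Types $(1,1,1,1,1,1)$, $(3,1,1,1)$ and $(2,1,1,1,1)$.}
Here $\nu\le3$, and symmetric equations have length at least four. By Proposition~\ref{prop:nec}, $L$ is uncommon unless it has an additive tuple of length four. In that case this is its only short equation of even length, so $L$ is in (e).

\smallskip\noindent\textbf{Type $(2,2,1,1)$.}
There are two equations of length four. If neither is symmetric, Corollary~\ref{cor:lowest} applies. If exactly one is symmetric, Proposition~\ref{prop:cancel} applies; this is the exceptional case of the theorem.

Suppose that both are symmetric. If one is an additive tuple, then $L$ is in (e), so assume that neither is. If a class of size two is flat, then $\nu\le2$, and $L$ is uncommon by Proposition~\ref{prop:nec}. Otherwise, in each of the two equations, the coefficients on the class of size two cannot cancel each other. They must cancel those of the solitary columns, so $L$ is in (c).

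\smallskip\noindent\textbf{Type $(3,2,1)$.}
The only short equation of even length has length four. If it is not symmetric, Corollary~\ref{cor:lowest} applies. Otherwise, allowing rational entries, we may take
\begin{equation}\label{eq:321}
L=\begin{pmatrix}1&-1&\lambda&-\lambda&0&0\\1&0&0&0&a_5&a_6\end{pmatrix}.
\end{equation}
If $|\lambda|=1$, then $L$ is in (e). If $|a_5/a_6|=|\lambda|^{\pm1}$, then $L$ is in (d).

In the remaining case, let $x(\pm v_2)=\eta$ and $x(\pm v_j)=1$ for $j\neq2$. Every symmetric equation $E$ involves $x_2$ and $x_3$, so it has two coefficients in ratio $-\lambda$. Hence a nonzero term of $\sigma_E(x)$ has its arguments on the first axis, and $\pm v_2$ is among them. As $E$ is symmetric, $\pm v_2$ occurs at least twice. So $\sum_E\sigma_E(x)=O(\eta^2)$, while $\prod_jx(v_j)=\eta$. By Lemma~\ref{lem:weights}, $L$ is uncommon.

\subsection{Proofs of commonness}

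Let $p$ be good. Norms below are $\ell^2$ norms.

\smallskip\noindent\textbf{Family (a).}
Put $\sigma=\sigma_{\{a,b,c\}}(g)$. Since $\ev_6=\ev_3^2+\od_3^2$, we have
\[
\Psi=\ev_6-1+2\od_3\sigma+\sigma^2\ge(\od_3+\sigma)^2\geq0.
\]

\smallskip\noindent\textbf{Family (b).}
The columns come in pairs $\{v,-v\}$, so every term in the Fourier expansion of $t_L(f)$ is nonnegative. Hence $t_L(f)\ge(\EE f)^6$, and commonness follows by convexity.

\smallskip\noindent\textbf{Family (c).}
These systems fall under the tree template theorem of Kam\v{c}ev, Liebenau and Morrison \cite[Theorem 1.3]{KLMb}. We include a direct proof. If $ad=bc$, then $t_L(f)=\EE_u\bigl(\EE_{ax+by=u}f(x)f(y)\bigr)^3\ge(\EE f)^6$.

Otherwise put $U(r)=g(ar)g(br)$ and $V(s)=g(cs)g(ds)$. Since $\widehat F(0)=\delta=\od_1$, formula \eqref{eq:expansion} reads
\[
\Psi=\ev_6-1+\ev_2\bigl(\|U\|^2+\|V\|^2\bigr)+\sum_{r,s}U(r)V(s)\widehat F(-ar-cs)\widehat F(-br-ds).
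\]
By Cauchy--Schwarz, the last sum is at most $\|U\|\,\|V\|\,\|\widehat F\|^2\le\|U\|\,\|V\|$ in absolute value. So $\Psi\ge0$.

\smallskip\noindent\textbf{Families (d) and (e).}
A system in (e) with no class of size three is common by Proposition~\ref{prop:suff}. The remaining systems have the form \eqref{eq:321}, with $|\lambda|=1$ or $|a_5/a_6|=|\lambda|^{\pm1}$. Put
\[
\sigma=\sum_r|g(r)|^2|g(\lambda r)|^2,\qquad U(s)=g(a_5s)g(a_6s),\qquad V(r)=g(-r)|g(\lambda r)|^2 .
\]
Either condition gives $\|U\|^2\le\sigma$, and \eqref{eq:parseval} gives $\|V\|^2\le\sigma/2$. Formula \eqref{eq:expansion} reads
\[
\Psi=\ev_6-1+\ev_2\,\sigma+\od_3\sum_sg(s)U(s)+\sum_{r,s}\widehat F(r+s)V(r)U(s).
\]
As $|F|\le1$, convolution with $\widehat F$ is a contraction on $\ell^2$. So the last sum is at most $\sigma/\sqrt2$ in absolute value. By \eqref{eq:parseval}, the term before it has absolute value at most
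\[
|\delta|(3+\delta^2)\sqrt{1-\delta^2}\,\sqrt\sigma\le3|\delta|\sqrt\sigma .
\]
Therefore
\[
\Psi\ge15\delta^2-3|\delta|\sqrt\sigma+\bigl(1-2^{-1/2}\bigr)\sigma\ge0,
\]
because $9<60(1-2^{-1/2})$. This completes the proof of Theorem~\ref{thm:six}. \qed

\end{document}
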